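\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{question}{Problem}

\title{Steiner trees and the collapse of higher geodecity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph~$H$ of a graph~$G$ with positive edge-lengths is \emph{$k$-geodesic} if any set of at most~$k$ of its vertices can be connected as cheaply in~$H$ as in~$G$, and \emph{fully geodesic} if this holds for all~$k$. Let $\sigma(H)$ be the least $k \geq 2$ for which the first property implies the second, whatever~$G$ and the lengths may be. Wei\ss{}auer proved that $\sigma = 2$ for trees and $\sigma \leq 6$ for cycles.

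We determine $\sigma(H)$ up to a constant factor for every 2-connected graph: it lies between $\lambda + 1$ and $26\lambda$, where~$\lambda$ is the largest number of leaves of a spanning tree of~$H$. We also show that $\sigma(H) \leq 30r - 24$ for every connected graph of cyclomatic number $r \geq 1$. This proves Wei\ss{}auer's conjecture that~$\sigma$ is bounded on the subdivisions of any fixed graph.

We then characterize the classes on which~$\sigma$ is bounded by three families of excluded minors. In particular, excluding $K_{2,t}$ is not enough, which answers a question of Wei\ss{}auer in the negative.
\end{abstract}

\section{Introduction}
\label{intro}

Consider a graph~$G$ with a \emph{length-function} $\ell : E(G) \to \RR^+$, and write $\ell(U)$ for the total length of the edges of a subgraph~$U$. For $A \sub V(G)$, a shortest connected subgraph containing~$A$ is a \emph{Steiner tree} for~$A$, and its length is the \emph{Steiner distance} $\sd_G(A)$; see~\cite{chartrand, mao}. Following Wei\ss{}auer~\cite{W}, we call $H \sub G$ \emph{$k$-geodesic} if $\sd_H$ and $\sd_G$ agree on all sets of at most~$k$ vertices of~$H$, and \emph{fully geodesic} if they agree on all subsets of~$V(H)$.

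Given only the graph~$H$, how large must~$k$ be for these two properties to coincide? Let $\sigma(H)$ be the least integer $k \geq 2$ such that, for every $G \supseteq H$ and every length-function on~$G$, if~$H$ is $k$-geodesic in~$G$ then it is fully geodesic. In the notation of~\cite{W}, this is the least~$k$ with $H \in \mathcal{H}_k$.

The main results of~\cite{W} are that $\sigma = 2$ for trees and that $\sigma \leq 6$ for cycles, with equality for the hexagon. It is also shown there that~$\sigma$ is minor-monotone and that it is unbounded on the graphs~$K_{2,t}$. Wei\ss{}auer conjectured that~$\sigma$ is bounded on the subdivisions of any fixed graph, and asked whether it is even bounded on the graphs with no $K_{2,t}$-minor, for each~$t$. We know of no later progress on either question, nor of a constant bound for the subdivisions of any graph with more than one cycle.

Our first result determines~$\sigma$ up to a constant factor for all 2-connected graphs. Let $\lambda(H)$ be the largest number of leaves of a spanning tree of~$H$.

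\begin{theorem} \label{main}
Every 2-connected graph~$H$ satisfies
\[
\lambda(H) + 1 \leq \sigma(H) \leq 26\, \lambda(H) .
\]
The upper bound holds for all connected graphs with at least two vertices.
\end{theorem}

Complete graphs attain the lower bound. Our second result extends the theorem on cycles to graphs of any \emph{cyclomatic number} $r = |E(H)| - |V(H)| + 1$.

\begin{theorem} \label{cyclomatic}
Every connected graph~$H$ of cyclomatic number $r \geq 1$ satisfies $\sigma(H) \leq 30r - 24$. For every $r \geq 1$, some such graph has $\sigma(H) \geq 4r + 2$.
\end{theorem}

The case $r = 1$ gives the sharp value~6, for which we rely on~\cite{W}. Subdividing edges does not change~$r$, so Theorem~\ref{cyclomatic}, applied to each component, proves the conjecture.

The question about $K_{2,t}$ has a negative answer, because there are two further obstructions. The \emph{fan}~$F_t$ consists of a path on~$t$ vertices and one more vertex adjacent to all of them. The \emph{triangle chain}~$D_t$ arises from a path with~$t$ edges by adding, for each edge, a new vertex adjacent to its two ends.

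\begin{theorem} \label{classes}
Let~$\GG$ be a class of graphs. Then~$\sigma$ is bounded on~$\GG$ if and only if there is a~$t$ such that no graph in~$\GG$ has $K_{2,t}$, $F_t$ or~$D_t$ as a minor.
\end{theorem}

Section~\ref{preliminaries} fixes notation and states the results we take from~\cite{W}. In Section~\ref{toolbox} we reduce the problem to blocks. The upper bounds are proved in Section~\ref{threads}, by an argument that builds on Wei\ss{}auer's proof for cycles. The lower bound of Theorem~\ref{main} is proved in Section~\ref{ears}. In Section~\ref{general} we deduce Theorem~\ref{classes} and obtain a linear bound in a third problem from~\cite{W}.

\section{Preliminaries}
\label{preliminaries}

Graphs are finite and loopless, and standard terms are as in~\cite{diestel}. We abbreviate $A \cup \{v\}$ to $A + v$. For a tree~$T$, we write $L(T)$ for its set of leaves and $xTy$ for its $x$-$y$-path. For non-empty $B \sub V(T)$, we write~$T_B$ for the smallest subtree containing~$B$, so that $\sd_T(B) = \ell(T_B)$.

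As in~\cite{W}, a tree~$T$, together with a length-function on $T \cup H$, is a \emph{shortcut tree} for~$H$ if
\begin{enumerate}[leftmargin=2cm, label=(SCT\,\arabic*)]
\item $V(T) \cap V(H) = L(T)$, \label{s1}
\item $E(T) \cap E(H) = \emptyset$, \label{s2}
\item $\ell(T) < \sd_H(L(T))$, \label{s3}
\item $\sd_H(B) \leq \sd_T(B)$ whenever $B \subsetneq L(T)$. \label{s4}
\end{enumerate}
We call $L \sub V(H)$ \emph{critical in~$H$} if it is the set of leaves of a shortcut tree for~$H$, for some length-function. Every set of two vertices is critical.

\begin{theorem}[Wei\ss{}auer~\cite{W}] \label{known}
Let~$H$ be a graph and $k \geq 2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sigma(H) \leq k$ if and only if every critical set has at most~$k$ elements.
\item $\sigma(H)$ is the maximum of~$\sigma$ over the components of~$H$.
\item If a minor of~$H$ has a critical set of size~$k$, then so does~$H$.
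\item Every cycle has $\sigma \leq 6$, and the vertex set of the hexagon is critical.
\end{enumerate}
\end{theorem}

These are Proposition~6.2, Lemma~6.3, Lemma~6.4 and the results of Section~5 in~\cite{W}. We use (i)--(iii) freely.

Of several parallel edges in~$H$, only a shortest one affects~$\sd_H$, so~$H$ has the same critical sets as its underlying simple graph. From now on, \emph{$H$ is simple and connected and has at least two vertices}. The graph $T \cup H$ may still have parallel edges.

\section{The toolbox}
\label{toolbox}

When constructing shortcut trees, it is easier to aim for equality in~\ref{s3}.

\begin{lemma} \label{rescale}
A set $L \sub V(H)$ with $|L| \geq 2$ is critical if and only if there are a tree~$T$ with $L(T) = L$ satisfying~\ref{s1} and~\ref{s2}, and a length-function on $T \cup H$, such that $\ell(T) = \sd_H(L)$ and $\sd_T(B) > \sd_H(B)$ for all $B \subsetneq L$ with $|B| \geq 2$.
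\end{lemma}

\begin{proof}
Given a shortcut tree, multiply the lengths of its edges by $\sd_H(L)/\ell(T)$. For the converse, multiply them by a factor slightly smaller than~1.
\end{proof}

A \emph{split} of a tree~$T$ is a partition $(A,B)$ of $L(T)$ into non-empty sets such that~$T_A$ and~$T_B$ are edge-disjoint. Deleting an edge of~$T$ induces a split. So does deleting a non-leaf and dividing the resulting components into two non-empty groups. The next lemma is the general form of \cite[Lemma~5.2]{W}.

\begin{lemma} \label{split}
If $(A,B)$ is a split of a shortcut tree~$T$ for~$H$, then any Steiner trees for~$A$ and for~$B$ in~$H$ are vertex-disjoint.
\end{lemma}

\begin{proof}
Otherwise their union is connected and contains $L(T)$. By~\ref{s4} its length is at most $\ell(T_A) + \ell(T_B) \leq \ell(T)$, against~\ref{s3}.
\end{proof}

Critical sets can be cut and glued at cutvertices.

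\begin{lemma} \label{cutvertex}
Let $H = H_1 \cup H_2$, where $H_1, H_2$ are connected and share exactly one vertex~$v$. Let $L \sub V(H)$ be such that $L_i := L \cap V(H_i - v)$ is non-empty for $i = 1,2$. Then~$L$ is critical in~$H$ if and only if $v \notin L$ and $L_i + v$ is critical in~$H_i$ for $i = 1,2$.
\end{lemma}

\begin{proof}
For non-empty $B_1 \sub L_1$ and $B_2 \sub L_2$ we have $\sd_H(B_i) = \sd_{H_i}(B_i)$ and
\begin{equation} \label{additive}
\sd_H(B_1 \cup B_2) = \sd_{H_1}(B_1 + v) + \sd_{H_2}(B_2 + v) .
\end{equation}
If both sets $L_i + v$ are critical, take trees for them as in Lemma~\ref{rescale} and replace their leaves~$v$ by one common new vertex. By~(\ref{additive}), the resulting tree satisfies the conditions of Lemma~\ref{rescale} for $L_1 \cup L_2$.

Conversely, let~$T$ be a shortcut tree for~$H$ with $L(T) = L$. Any connected subgraph of~$H$ that meets both~$L_1$ and~$L_2$ contains~$v$. Hence $v \notin L$, as otherwise the split $(\{v\}, L \setminus \{v\})$ would violate Lemma~\ref{split}.

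Next, $T_{L_1}$ and~$T_{L_2}$ are disjoint. Indeed, a common vertex~$t$ would not be a leaf of~$T$, so for each~$i$ we could pick two components of $T - t$ meeting~$L_i$. Dividing the components into two groups so as to separate both pairs gives a split each of whose parts meets both~$L_1$ and~$L_2$. This again violates Lemma~\ref{split}.

By symmetry it remains to show that $L_1 + v$ is critical in~$H_1$, and we may assume $|L_1| \geq 2$. Let~$p$ be the vertex of~$T_{L_1}$ closest to~$T_{L_2}$; it is not a leaf of~$T$. For non-empty $B \sub L_1$ put
\[
h(B) := \sd_{H_1}(B + v) - \sd_T(B + p) .
\]
By~(\ref{additive}), $h(B)$ differs from $\sd_H(B \cup L_2) - \sd_T(B \cup L_2)$ by a constant independent of~$B$. So~\ref{s3} and~\ref{s4} give
\[
\mu := \max \{ h(B) : \emptyset \neq B \subsetneq L_1 \} < h(L_1) .
\]
Let~$B$ be the part of~$L_1$ in one component of $T_{L_1} - p$. Then $h(L_1) \leq h(B) + h(L_1 \setminus B) \leq 2\mu$, and therefore $\mu > 0$. Add to~$T_{L_1}$ an edge~$pv$ of length~$\mu$. The new tree satisfies~\ref{s3} for~$H_1$ because $\mu < h(L_1)$. It satisfies~\ref{s4} for sets containing~$v$ by the definition of~$\mu$, and for all other sets because~$T$ does.
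\end{proof}

Let~$\Gamma$ be the tree whose nodes are the vertices and the blocks of~$H$, each block being adjacent to the vertices it contains.

\begin{lemma} \label{blocks}
Let~$L$ be critical in~$H$. Then the leaves of~$\Gamma_L$ are the elements of~$L$, every other vertex of~$H$ in~$\Gamma_L$ has degree~2 there, and every block~$K$ in~$\Gamma_L$ has degree at most $\sigma(K)$ there. Consequently
\[
\sigma(H) - 2 \leq \sum_{K \text{ a block of } H} (\sigma(K) - 2) .
\]
\end{lemma}

\begin{proof}
The degree of a vertex~$v$ in~$\Gamma_L$ is the number of components of $H - v$ that meet~$L$. By Lemma~\ref{cutvertex}, no element of a critical set separates two others, so this degree is~1 if $v \in L$. If it were at least~3 for some $v \notin L$, we could apply Lemma~\ref{cutvertex} with one of these components as $H_2 - v$. Then~$v$ would separate two other elements of the critical set $L_1 + v$, which is impossible.

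Let~$N$ be the neighborhood of a block~$K$ in~$\Gamma_L$. For each $v \in N \setminus L$ in turn, use Lemma~\ref{cutvertex} to cut off all components of $H - v$ that avoid~$K$. This shows that~$N$ is critical in a graph with block~$K$, and hence in~$K$. Thus $|N| \leq \sigma(K)$. The last assertion follows since $|L| - 2$ is the sum of $\deg(x) - 2$ over the non-leaves~$x$ of~$\Gamma_L$.
\end{proof}

\section{Shortcut trees along threads}
\label{threads}

A \emph{thread} of~$H$ is a path whose inner vertices have degree~2 in~$H$. Both of our upper bounds come from the following statement, which assumes nothing about the rest of the graph.

\begin{theorem} \label{thread}
A thread of~$H$ contains at most ten leaves of any shortcut tree for~$H$.
\end{theorem}

We adopt from \cite[Section~5]{W} the idea of comparing closed walks in the tree with closed walks in a cycle. The new difficulty is that the tree may have any number of leaves off the thread, and that we have no control over the part of~$H$ containing them. We deal with this by replacing shortest paths with Steiner trees that collect these leaves on the way.

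Let~$T$ be a shortcut tree for~$H$, let $L := L(T)$, and suppose that a thread~$P$ contains $m \geq 11$ leaves. Call them $x_1, \ldots, x_m$ in their order along~$P$ and put $X := \{x_1, \ldots, x_m\}$. We may assume that~$P$ has ends~$x_1$ and~$x_m$. The paths $x_iPx_{i+1}$ are the \emph{gaps}, and~$\gamma$ is the largest length of a gap.

A \emph{return path} is an $x_1$-$x_m$-path in~$H$ with no edge in~$P$. For $i < j$, any $x_i$-$x_j$-path in~$H$ either equals $x_iPx_j$ or consists of $x_iPx_1$, a return path and $x_mPx_j$. If a connected subgraph $U \sub H$ contains~$L$, $P$ and a return path, then we can delete the edges and inner vertices of a longest gap from it, so
\begin{equation} \label{save}
\sd_H(L) \leq \ell(U) - \gamma .
\end{equation}
The first lemma extends \cite[Lemma~5.4]{W}.

\begin{lemma} \label{gaps}
Any two consecutive gaps have total length greater than~$\gamma$. In particular, $\ell(P) > 5\gamma$.
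\end{lemma}

\begin{proof}
Let $1 < i < m$ and let~$S$ be a Steiner tree for $L \setminus \{x_i\}$ in~$H$. It avoids~$x_i$ by Lemma~\ref{split}. Its $x_{i-1}$-$x_{i+1}$-path therefore contains a return path and all gaps except the two at~$x_i$. Applying~(\ref{save}) to $S \cup P$, we get
\[
\ell(S) \leq \ell(T) < \sd_H(L) \leq \ell(S) + \ell(x_{i-1}Px_{i+1}) - \gamma .
\]
The second assertion holds because there are at least ten gaps.
\end{proof}

Let~$C$ be the auxiliary cycle $x_1x_2 \ldots x_mx_1$. Give each edge $x_ix_{i+1}$ the length of the corresponding gap, and give the \emph{closing edge} $x_mx_1$ length~0. The length $\len(W)$ of a walk~$W$ in~$C$ is the sum of the lengths of its edges, counted with multiplicity. Each edge of~$T_X$ divides~$X$ into two non-empty sets, its \emph{sides}. For $z \in L \setminus X$, let $t(z)$ be the vertex of~$T_X$ closest to~$z$ in~$T$.

\begin{lemma} \label{structure}
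Every side is an interval of~$C$, and~$T_X$ has maximum degree at most~3. Every vertex $t(z)$ lies on $x_1Tx_m$ and has degree~2 in~$T_X$.
\end{lemma}

\begin{proof}
If $i < j < k < l$, then every $x_i$-$x_k$-path in~$H$ contains~$x_j$ or~$x_l$. By Lemma~\ref{split}, no split has $x_i, x_k$ in one part and $x_j, x_l$ in the other. So sides are intervals. If~$t$ had degree at least~4 in~$T_X$, the components of $T - t$ would divide~$X$ into at least four intervals. Grouping two non-consecutive ones against the rest would give a forbidden split.

As $t(z)$ is not a leaf of~$T$, it has degree at least~2 in~$T_X$. If the last assertion fails, then some component of $T - t(z)$ meets~$X$ but contains neither~$x_1$ nor~$x_m$. Let~$A$ consist of the leaves of~$T$ in this component and in the component containing~$z$. Then $(A, L \setminus A)$ is a split, so a Steiner tree for~$A$ in~$H$ avoids~$x_1$ and~$x_m$. But it has to join an inner vertex of~$P$ to $z \notin V(P)$, a contradiction.
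\end{proof}

A \emph{tour} is a cyclic ordering of~$X$ in which every side is an interval. Its \emph{steps} are its pairs of consecutive elements. By Lemma~\ref{structure}, the order of~$C$ is a tour. Reversing a side~$A$ within a tour gives another tour, because every edge of~$T_X$ has a side that is contained in~$A$ or disjoint from~$A$.

For each unordered pair of distinct $x, y \in X$, fix a Steiner tree~$S_{xy}$ in~$H$ for
\[
B_{xy} := \{x, y\} \cup \{ z \in L \setminus X : t(z) \in xTy \} .
\]
The $x$-$y$-path in~$S_{xy}$ determines an $x$-$y$-path~$W_{xy}$ in~$C$, where a return path corresponds to the closing edge. The \emph{walk of a tour} is the closed walk in~$C$ obtained by concatenating the paths~$W_{xy}$ over its steps.

\begin{lemma} \label{odd}
The walk~$W$ of any tour uses every edge of~$C$ an odd number of times, and $\len(W) < 2\ell(P) - \gamma$.
\end{lemma}

\begin{proof}
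Every edge of~$T_X$ lies on $xTy$ for exactly two steps~$xy$. By Lemma~\ref{structure}, so does every vertex $t(z)$. Hence every edge of~$T$ lies in exactly two of the trees~$T_{B_{xy}}$. The sets~$B_{xy}$ are proper subsets of~$L$, so
\begin{equation} \label{double}
\sum_{\text{steps } xy} \ell(S_{xy}) \leq \sum_{\text{steps } xy} \sd_T(B_{xy}) = 2\ell(T) < 2 \sd_H(L) .
\end{equation}

Cut the tour at~$x_1$ and~$x_m$ into two halves. Consider one half, let~$W'$ be its part of~$W$, and let~$U$ be the union of its trees~$S_{xy}$. Then~$U$ is connected and contains~$x_1$. The paths $xTy$ of this half cover $x_1Tx_m$, so~$U$ also contains $L \setminus X$, by Lemma~\ref{structure}. Each~$S_{xy}$ contains the gaps used by~$W_{xy}$. Counting edges on and off~$P$ separately, we find that the trees of this half have total length at least
\[
\len(W') + \ell(U \cup P) - \ell(P) .
\]
Here $\ell(U \cup P) \geq \sd_H(L)$. If~$W'$ uses the closing edge, then $\ell(U \cup P) \geq \sd_H(L) + \gamma$ by~(\ref{save}). Let $h \in \{0,1,2\}$ be the number of halves that use the closing edge. Adding the two estimates and comparing with~(\ref{double}) gives
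\begin{equation} \label{short walk}
\len(W) < 2\ell(P) - h\gamma .
\end{equation}

The multiplicities of the edges of a cycle in a closed walk all have the same parity. Suppose that they are even. By~(\ref{short walk}), $W$ misses some edge other than the closing edge. It misses no second edge, since it visits all vertices, and so $\len(W) \geq 2\ell(P) - 2\gamma$. Both halves join~$x_1$ to~$x_m$ while avoiding the missed edge, so $h = 2$. This contradicts~(\ref{short walk}). Thus all multiplicities are odd, and in particular $h \geq 1$.
\end{proof}

The orientation argument in the next proof is modeled on \cite[Lemma~5.5]{W}.

\begin{lemma} \label{three}
There is a tour whose walk uses all but at most three edges of~$C$ at least three times.
\end{lemma}

\begin{proof}
Let~$F$ be the set of edges $xy \in E(C)$ for which~$W_{xy}$ is not the edge~$xy$ itself. The walk of the tour~$C$ uses the edges in~$F$ exactly $|F| - 1$ times and all others $|F| + 1$ times. So~$|F|$ is even by Lemma~\ref{odd}, and if $F \neq \emptyset$ this tour is as required. Assume from now on that $F = \emptyset$.

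Orient~$C$ and write $[x,y]$ for its forward path from~$x$ to~$y$. Consider an edge of~$T_X$ with sides $[a,b]$ and $[a',b']$, so that $ba'$ and $b'a$ are edges of~$C$. Call the side $[a,b]$ \emph{small} if
\[
W_{aa'} = [a,a'] \quad \text{and} \quad W_{b'b} = [b',b] ,
\]
that is, if both paths run through it. In the tour obtained from~$C$ by reversing $[a,b]$, only the steps $aa'$ and $b'b$ can use the edges $ba'$ and $b'a$, and each of them uses exactly one. By Lemma~\ref{odd} they use different ones. This says precisely that one of the two sides is small and the other is not. A side with one element is small because $F = \emptyset$.

Direct each edge of~$T_X$ away from its small side, and let~$t$ be a vertex without outgoing edges. It is not a leaf. Nor does it have degree~2, since complementary sides are not both small. So~$t$ has degree~3 and divides~$X$ into three small sides $[a_i,b_i]$, numbered in cyclic order with indices modulo~3.

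Reverse the first two of these sides in~$C$. The steps between different sides are then $a_1b_2$, $a_2a_3$ and $b_3b_1$. By smallness, $W_{a_2a_3} = [a_2,a_3]$ and $W_{b_3b_1} = [b_3,b_1]$, and neither contains the edge $b_1a_2$. By Lemma~\ref{odd} this edge lies in~$W_{a_1b_2}$, so $W_{a_1b_2} = [a_1,b_2]$. Symmetrically, $W_{a_ib_{i+1}} = [a_i,b_{i+1}]$ for every~$i$.

Finally, reverse all three sides in~$C$. The steps between different sides are now the pairs $a_ib_{i+1}$. Each edge of $[a_i,b_i]$ is used by a step within that side, by~$W_{a_ib_{i+1}}$ and by~$W_{a_{i-1}b_i}$. This accounts for all edges of~$C$ except the three edges $b_ia_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thread}]
Let~$W$ be the walk from Lemma~\ref{three}. By Lemma~\ref{odd} it uses each exceptional edge at least once, and
\[
3\ell(P) - 6\gamma \leq \len(W) < 2\ell(P) - \gamma .
\]
Hence $\ell(P) < 5\gamma$, contrary to Lemma~\ref{gaps}.
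\end{proof}

It is well known that a graph whose spanning trees have few leaves is a subdivision of a small graph; compare Kleitman and West~\cite{KW}. We use the standard exchange argument to obtain an explicit constant.

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let~$R$ be a spanning tree of~$H$ with $\lambda = \lambda(H)$ leaves. It has at most $2\lambda - 2$ vertices of degree other than~2, and these divide it into at most $2\lambda - 3$ paths. Let $v_0 \ldots v_q$ be one of these paths.

Suppose that some~$v_i$ with $3 \leq i \leq q-3$ is incident with an edge $v_iy \in E(H) \setminus E(R)$. As~$H$ is simple, we may assume by symmetry that $v_iRy$ begins with $v_iv_{i+1}v_{i+2}$. Replace the edge $v_{i+1}v_{i+2}$ of~$R$ by $v_iy$. If $y = v_{i+2}$, we gain one leaf and lose none. Otherwise we gain two and lose at most one. Both outcomes contradict the choice of~$R$.

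So if $q \geq 5$, then $v_2 \ldots v_{q-2}$ is a thread of~$H$. By Theorem~\ref{thread}, a critical set contains at most~12 of the vertices $v_1, \ldots, v_{q-1}$, whatever the value of~$q$. Its size is therefore at most $2\lambda - 2 + 12(2\lambda - 3) < 26\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclomatic}]
Let~$K$ be a 2-connected block of~$H$, of cyclomatic number~$r_K$. If~$K$ is a cycle, then $\sigma(K) \leq 6 = 30r_K - 24$ by Theorem~\ref{known}(iv). Otherwise the~$s$ vertices of degree at least~3 in~$K$ divide it into~$q$ threads, where $q - s = r_K - 1$ and $2q \geq 3s$. Hence $q \leq 3(r_K - 1)$, and $\sigma(K) \leq 30r_K - 30$ by Theorem~\ref{thread}. Bridges have $\sigma = 2$. The numbers~$r_K$ add up to $r \geq 1$, so Lemma~\ref{blocks} gives
\[
\sigma(H) \leq 2 + \sum_K (30r_K - 26) \leq 30r - 24 .
\]

For the second assertion, start with a hexagon, whose vertex set is critical. Repeatedly attach a new hexagon at a vertex of the current critical set. By Lemma~\ref{cutvertex}, each new hexagon yields a critical set with four more elements.
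\end{proof}

\section{Shortcut trees from ears}
\label{ears}

We begin with an example that already answers the question about~$K_{2,t}$. In the fan~$F_t$, $t \geq 3$, give the edges of the path length~$t$ and all other edges length $t-1$. The vertex set~$L$ of the path has Steiner distance $t(t-1)$. Let~$T$ consist of a new copy of the path, with edges of length~1, in which each vertex is joined to its original by an edge of length $t-2$. Then $\ell(T) = t(t-1) - 1$. Let $B \sub L$ have size~$j$, where $2 \leq j < t$. If~$B$ is an interval of the path, then $\sd_T(B) = j(t-1) - 1 \geq (j-1)t \geq \sd_{F_t}(B)$. If not, then $\sd_T(B) \geq j(t-1) \geq \sd_{F_t}(B)$. So~$T$ is a shortcut tree with~$t$ leaves, although~$F_t$ is outerplanar and thus has no $K_{2,3}$-minor.

For the general construction we use a variant of Whitney's ear-decompositions. An \emph{ear sequence} in~$H$ is a sequence of paths $P_0, \ldots, P_k \sub H$ with the following properties, where $H_i := P_0 \cup \ldots \cup P_i$. The path~$P_0$ has at least one edge. For $i \geq 1$, the path~$P_i$ has at least one inner vertex and meets~$H_{i-1}$ exactly in its two distinct ends. Let~$I_i$ be the path formed by the inner vertices of~$P_i$. The \emph{value} of the sequence is
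\[
2 + \sum_{i=1}^k \min \{ |V(I_i)|, 2 \} .
\]

\begin{theorem} \label{ear theorem}
If~$H$ has an ear sequence of value~$s$, then it has a critical set of size~$s$.
\end{theorem}

The plan is to choose lengths for which a certain spanning tree~$S$ is a Steiner tree while many of its subtrees are not, and then to perturb a copy of~$S$. We may assume $H = H_k$. Let $n := |V(H)|$.

We order $V(H)$ as follows. First come the vertices of $I_0 := P_0$, from one end~$z_0$ to the other end~$y_0$. Once~$H_{i-1}$ is ordered, name the ends of~$P_i$ so that $v_i < u_i$. Then append the vertices of~$I_i$, from the neighbor~$z_i$ of~$u_i$ to the neighbor~$y_i$ of~$v_i$; possibly $z_i = y_i$. Put
\[
L := \{ z_i, y_i : 0 \leq i \leq k \}, \qquad S := H - \{ y_iv_i : 1 \leq i \leq k \} .
\]
Then $|L| = s$ and~$S$ is a spanning tree, which we root at~$z_0$. Every vertex comes after its parent in our order. Write $L_i := L \cap V(H_i)$ and $S_i := S \cap H_i$, so that~$S_i$ is the smallest subtree of~$S$ containing~$L_i$. Define lengths by
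\[
\ell(e) := n^{-i} \ \text{ for } e \in E(I_i), \qquad \ell(u_iz_i) := \ell(y_iv_i) := n^i .
\]

\begin{lemma} \label{optimal}
$S$ is a Steiner tree for~$L$ in~$H$.
\end{lemma}

\begin{proof}
We show by induction that every connected $U \sub H_i$ containing~$L_i$ has $\ell(U) \geq \ell(S_i)$. This is clear for $i = 0$, so let $i \geq 1$. If~$U$ contains both $u_iz_i$ and $y_iv_i$, then $\ell(U) \geq 2n^i > \ell(S_i)$, because all edges of~$S_i$ other than $u_iz_i$ have length at most~$n^{i-1}$. Otherwise~$U$ contains exactly one of these two edges. Then $I_i \sub U$, and $U \cap H_{i-1}$ is connected and contains~$L_{i-1}$, so the induction hypothesis applies.
\end{proof}

Call a set $B \sub L$ with $|B| \geq 2$ \emph{tight} if $\sd_H(B) = \sd_S(B)$.

\begin{lemma} \label{reroute}
Let~$B$ be tight and $0 \leq i \leq k$. Suppose that $z_0 \in B$, that $L_{i-1} \sub B$ if $i \geq 1$, and that~$S_B$ meets~$I_i$. Then $z_i \in B$, and the last vertex of~$I_i$ in~$S_B$ also belongs to~$B$.
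\end{lemma}

\begin{proof}
The tree~$S_B$ contains~$S_{i-1}$ (if $i \geq 1$) and meets~$I_i$ in an initial segment. For a vertex~$w$ of this segment, obtain~$U_w$ from~$S_B$ as follows. For every~$j$ with $u_j = w$ and $u_jz_j \in E(S_B)$, delete the edge $u_jz_j$ and add the path~$I_j$ and the edge $y_jv_j$.

Each such~$v_j$ precedes~$w$, so it lies in~$S_B$ and stays connected to the root after the deletions. Hence~$U_w$ is connected and contains~$B$. Each such~$j$ exceeds~$i$, and fewer than~$n$ edges of the paths~$I_j$ are added, so
\[
\ell(U_w) < \ell(S_B) + n^{-i} .
\]
In~$U_w$, the only possible neighbors of~$w$ are its parent and its successor on~$I_i$.

Let~$w$ be the last vertex of~$I_i$ in~$S_B$. If $w \notin B$, then~$w$ has degree~1 in~$U_w$, and its edge has length at least~$n^{-i}$. Deleting~$w$ leaves a connected graph that contains~$B$ and is shorter than~$S_B$. This contradicts tightness, so $w \in B$.

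Now suppose $z_i \notin B$. Then $i \geq 1$ and $w = y_i \neq z_i$. The graph $U_{z_i} - z_i + y_iv_i$ contains~$B$. It is connected, since the two neighbors of~$z_i$ are still joined through $I_i - z_i$, the edge $y_iv_i$ and~$S_{i-1}$. Its length is $\ell(U_{z_i}) - n^{-i} < \ell(S_B)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ear theorem}]
List~$L$ as $x_0 < x_1 < \ldots < x_p$. For $1 \leq j \leq p$, let~$R_j$ be the path in~$S$ from the subtree spanned by $x_0, \ldots, x_{j-1}$ to~$x_j$, and let~$r_j$ be its first vertex. Each~$R_j$ is either an edge $u_iz_i$, with $x_j = z_i$, or a non-trivial path~$I_i$, with $x_j = y_i$. These paths partition $E(S)$. For $j \geq 2$ we have $r_j \neq z_0$, because $u_i > v_i$ for all $i \geq 1$.

We turn a copy of~$S$ into a tree~$T$ with $L(T) = L$, temporarily allowing edges of length~0. For $j = 2, \ldots, p$ in turn, subdivide the edge from~$r_j$ to its current parent by a new vertex~$t_j$. Give $t_jr_j$ length~0 and let the other part keep the old length. Then let the first edge of~$R_j$ start at~$t_j$ instead of~$r_j$. At the end, the leaves are exactly the vertices of~$L$. We regard all non-leaves and all edges of~$T$ as new, so that~\ref{s1} and~\ref{s2} hold.

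Contracting the edges of length~0 recovers~$S$, so $\sd_T(B) = \sd_S(B)$ for all $B \sub L$. Each~$R_j$ has become a path $Q_j \sub T$ ending at~$x_j$. Its first edge~$e_j$ corresponds to the first edge of~$R_j$ and has positive length. Let $E_j := E(Q_1 \cup \ldots \cup Q_j)$; this is the edge set of the subtree of~$T$ spanned by $x_0, \ldots, x_j$. For $j \geq 2$, the path~$Q_j$ starts at~$t_j$, and the other two edges at~$t_j$ lie in~$E_{j-1}$. For both types of path~$R_j$, Lemma~\ref{reroute} gives:
\begin{equation} \label{forcing}
\text{if $B$ is tight, $x_0, \ldots, x_{j-1} \in B$ and $e_j \in E(T_B)$, then $x_j \in B$.}
\end{equation}

Define $\omega_j : E(T) \to \RR$ by $\omega_j := \mathbf{1}_{E_j} - |E_j| \, \mathbf{1}_{\{e_j\}}$, and extend it additively to subtrees. It vanishes on every subtree that contains all or none of~$E_j$.

\smallskip
\textit{Claim:} For every tight $B \neq L$, the sequence $\omega_1(T_B), \ldots, \omega_p(T_B)$ has a non-zero term, and its first non-zero term is positive.

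Let~$j$ be minimal such that~$T_B$ contains some but not all edges of~$E_j$. It exists since $E_p = E(T)$. All terms before the $j$-th vanish. Suppose that $e_j \in E(T_B)$. If $j = 1$, then $x_0 \in B$. If $j \geq 2$, then~$T_B$ has a second edge at~$t_j$, so by minimality it contains all of~$E_{j-1}$. In either case $x_0, \ldots, x_{j-1} \in B$. By~(\ref{forcing}) also $x_j \in B$, so $E_j \sub E(T_B)$, a contradiction. Hence $e_j \notin E(T_B)$ and $\omega_j(T_B) = |E_j \cap E(T_B)| > 0$. This proves the claim.
\smallskip

For sufficiently small $\eta > 0$, the function $\omega := \sum_j \eta^j \omega_j$ thus satisfies $\omega(T_B) > 0$ for all tight $B \neq L$. Moreover $\omega(T) = 0$, and~$\omega$ is positive on the edges of length~0, because none of them is an~$e_j$.

Replace~$\ell$ on $E(T)$ by $\ell + \delta\omega$, where $\delta > 0$ is small. Then all lengths are positive, and~$T$ still has length $\sd_H(L)$ by Lemma~\ref{optimal}. Let $B \subsetneq L$ with $|B| \geq 2$. If~$B$ is tight, we now have $\sd_T(B) > \sd_H(B)$. If it is not, this inequality held before and persists for small~$\delta$. By Lemma~\ref{rescale}, $L$ is critical.
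\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let~$R$ be a spanning tree with $\lambda(H)$ leaves. We construct an ear sequence in which every $V(H_i)$ induces a subtree of~$R$. Let~$P_0$ be any edge of~$R$. As~$H$ has at least three vertices, $P_0$ contains at most one leaf of~$R$.

Suppose $V(H_i) \neq V(H)$. For each vertex~$x$, let $\pi(x)$ be the vertex of~$H_i$ closest to~$x$ in~$R$, and choose $u \in V(H_i)$ with $\pi^{-1}(u) \neq \{u\}$. Since $H - u$ is connected, there is an edge~$xy$ with $x \neq u$, $\pi(x) = u$ and $\pi(y) \neq u$. Let~$P_{i+1}$ consist of $uRx$, the edge~$xy$ and $yR\pi(y)$. This extends the sequence as required. Only~$x$ and~$y$ can be leaves of~$R$ in~$I_{i+1}$, so~$I_{i+1}$ contains at most $\min\{|V(I_{i+1})|, 2\}$ leaves of~$R$.

The process stops when all vertices are covered. The value of the sequence is then at least $\lambda(H) + 1$, and Theorem~\ref{ear theorem} applies.
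\end{proof}

\section{The general picture}
\label{general}

Theorem~\ref{ear theorem} treats all three obstructions of Theorem~\ref{classes} in the same way.

\begin{proposition} \label{obstructions}
For $t \geq 2$ we have $\sigma(K_{2,t}) = t+2$, $\sigma(F_t) = t+1$ and $\sigma(D_t) \geq t+2$.
\end{proposition}

\begin{proof}
Both~$K_{2,t}$ and~$F_t$ can be built from a single edge by adding ears with at most two inner vertices, so their whole vertex sets are critical. The graph~$D_t$ arises from a path by adding~$t$ ears.
\end{proof}

The converse needs a routine Ramsey-type argument; see~\cite{AE, FHJM} for related lists of unavoidable substructures. We use the following fact, which is seen by rooting the tree at a leaf.
\begin{itemize}
\item[$(*)$] If a tree has maximum degree at most~$d$ and each of its paths contains at most~$q$ vertices of degree at least~3, then it has at most $1 + d^q$ leaves.
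\end{itemize}

\begin{lemma} \label{ramsey}
Let $t \geq 3$ and $b := t^{2t}$. If~$H$ is 2-connected and has none of $K_{2,t}$, $F_t$, $D_t$ as a minor, then $\lambda(H) \leq 1 + b^{b^2t}$.
\end{lemma}

\begin{proof}
We first show that there are at most~$b$ edges between any two disjoint connected sets $Y, Z \sub V(H)$. Otherwise one of them, say~$Y$, contains more than~$t^t$ ends of such edges. Contract~$Z$ to one vertex and contract~$Y$ onto a connected graph on these ends. That graph has a vertex with~$t$ neighbors or a path on~$t$ vertices. Together with~$Z$, this gives a $K_{2,t}$-minor or an $F_t$-minor. In particular, $H$ has maximum degree at most~$b$, since $H - v$ is connected for every~$v$.

Let $P \sub H$ be a path with at least one edge. By a \emph{piece} we mean a chord of~$P$ or a component of $H - V(P)$. Each piece attaches to at least two and at most~$b$ vertices of~$P$. For each piece, choose a path through it between two of these vertices, and call the subpath of~$P$ between them its \emph{span}.

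No edge~$e$ of~$P$ lies in more than~$b$ spans. Otherwise, adding the interiors of the corresponding chosen paths to one component of $P - e$ would give a connected set with more than~$b$ edges to the other component. Moreover, no~$t$ spans are pairwise edge-disjoint. Indeed, each span forms a cycle of length at least~3 with its chosen path, so~$t$ edge-disjoint spans would give a $D_t$-minor. The greedy algorithm for intervals now finds fewer than~$t$ edges of~$P$ such that every span contains one of them. So there are at most~$bt$ pieces.

Every vertex of~$P$ with degree at least~3 in~$H$ is attached to a piece, so there are at most~$b^2t$ such vertices. Now apply~$(*)$ to any spanning tree of~$H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
The condition is necessary by Proposition~\ref{obstructions} and minor-monotonicity. Conversely, suppose that~$H$ has none of the three minors, where we may assume $t \geq 3$. By Lemma~\ref{ramsey} and Theorem~\ref{main}, there is a $c = c(t)$ with $\sigma(K) \leq c$ for all blocks~$K$ of~$H$.

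Let~$L$ be critical in~$H$. By Lemma~\ref{blocks}, the tree~$\Gamma_L$ has~$|L|$ leaves and maximum degree at most~$c$, and its nodes of degree at least~3 are 2-connected blocks. Suppose that a path between two leaves of~$\Gamma_L$ contains~$t$ such blocks. In each of them, choose a cycle through its two neighbors on this path. These cycles, linked by paths through the remaining blocks on the way, yield a $D_t$-minor. So there is no such path, and $|L| \leq 1 + c^t$ by~$(*)$.
\end{proof}

None of the three families can be omitted. Fans have no $K_{2,3}$-minor, the graphs~$K_{2,t}$ have no $F_4$-minor, and neither contain the two disjoint cycles needed for a $D_3$-minor. Triangle chains have no cycle of length greater than~3, so they have neither $K_{2,2}$ nor~$F_3$ as a minor.

Wei\ss{}auer deduced from the Graph Minor Theorem that there is a function~$m$ such that every graph with $\sigma > k$ has a shortcut tree with more than~$k$ and at most $m(k)$ leaves \cite[Corollary~6.6]{W}. He asked for a direct proof with an explicit bound, and for the least possible $m(k)$. Trivially $m(k) \geq k+1$, so the following is optimal up to a constant factor.

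\begin{corollary} \label{witness}
Let $k \geq 2$. Every graph with $\sigma > k$ has a shortcut tree with more than~$k$ and at most~$26k$ leaves.
\end{corollary}

\begin{proof}
Among the minors with $\sigma > k$, choose~$H$ with as few vertices as possible. It is connected, has at least three vertices, and it suffices to find the shortcut tree for~$H$. If~$H$ has a cutvertex, then $\sigma(H) \leq 2k - 2$ by Lemma~\ref{cutvertex} and minimality. If $\lambda(H) \leq k$, then $\sigma(H) \leq 26k$ by Theorem~\ref{main}. In both cases a largest critical set will do.

Otherwise~$H$ is 2-connected and $\lambda(H) > k$, so the proof of Theorem~\ref{main} gives an ear sequence of value greater than~$k$. Some initial segment of it has value $k+1$ or $k+2$, and we apply Theorem~\ref{ear theorem}.
\end{proof}

We do not expect the constants in our upper bounds to be sharp. In Theorem~\ref{thread}, for instance, the hexagon shows only that ten cannot be replaced by five.

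\begin{question}
What is the largest value of $\sigma(H)$ among connected graphs of cyclomatic number~$r$? It equals $4r+2$ for $r \leq 1$. Does this hold for all~$r$?
\end{question}

\end{document}
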